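# A short proof of the anelastic limit for ill-prepared strong solutions in a bounded domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ou and Wang recently proved uniform estimates, the anelastic limit, and a convergence rate for the compressible Navier–Stokes equations with ill-prepared data and vorticity-slip boundary conditions. We give a short proof of all three results, including every norm in their energy functional. The acoustic cancellation is used only for time derivatives in $L^2$. Spatial regularity follows from one vorticity identity and one scalar relaxation lemma. A single stability estimate then gives the limit, its uniqueness, and the rate.

## 1. The theorem and its background

Let $\Omega\subset\mathbb R^3$ be a smooth, bounded, simply connected domain with outer normal $n$. Fix $\gamma>1$, $\mu>0$ and $\lambda$ with $2\mu+3\lambda\ge0$. Put $\kappa=2\mu+\lambda>0$ and $\mathcal L=\kappa\nabla\operatorname{div}-\mu\operatorname{curl}\operatorname{curl}$. We study

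$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad
\rho(u_t+u\cdot\nabla u)+\epsilon^{-2}(\nabla\rho^\gamma+\rho e_3)=\mathcal Lu, \tag{1}
$$

$$
u\cdot n=0,\qquad n\times\operatorname{curl}u=0\quad\text{on }\partial\Omega. \tag{2}
$$

The hydrostatic density $b\in C^\infty(\overline\Omega)$ is strictly positive and solves $\nabla b^\gamma+be_3=0$. The expected limit is the anelastic system

$$
\operatorname{div}(bv)=0,\qquad (bv)_t+\operatorname{div}(bv\otimes v)+b\nabla\Pi=\mathcal Lv. \tag{3}
$$

**Notation.** We write $\|\cdot\|_k$ for the $H^k(\Omega)$ norm. In $L^pH^k$ and $CH^k$ the first symbol refers to time. **A prime denotes $\epsilon\partial_t$.** We set $y^{(j)}=(\epsilon\partial_t)^jy$ and

$$
[y]_k=\sum_{j=0}^k\|y^{(j)}\|_{k-j}.
$$

Give vector fields the inner product $(w,\varphi)=\int_\Omega b\,w\cdot\varphi$. Let $Q$ be the orthogonal projection onto gradients, and let $P=I-Q$. The range of $P$ consists of the fields with $\operatorname{div}(bw)=0$ and $w\cdot n=0$. The momentum projections of [OW] are $H_b[w]=bP(w/b)$ and $H_b^\perp[w]=bQ(w/b)$.

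With $q=\gamma b^{\gamma-2}(\rho-b)/\epsilon$, define

$$
\begin{aligned}
\mathcal E&=[q]_2^2+[u]_2^2+\|\rho\|_2^2+\|(\rho,\rho^{-1})\|_{L^\infty}^2+\epsilon^2\|u\|_3^2+\epsilon^4\|q\|_3^2,\\
\mathcal D&=\epsilon^2\|q\|_3^2+\|u\|_3^2+\|q'\|_2^2+\|u'\|_2^2+\|u''\|_1^2+\epsilon^4\|u\|_4^2.
\end{aligned}
$$

In [OW], the terms $\epsilon^2\|u\|_3^2$ and $\epsilon^4\|u\|_4^2$ are written using derivatives of $b^{-1}\operatorname{div}(bu)$ and $\operatorname{curl}\operatorname{curl}u$. By (9) below, the two versions of the functionals are equivalent uniformly in $\epsilon$.

**The solutions.** Call initial data *admissible* if:

- $q_0,u_0\in H^3$ and $\min\rho_0>0$;
- the time derivatives computed from (1) satisfy $q_t(0),u_t(0)\in H^1$ and $q_{tt}(0),u_{tt}(0)\in L^2$;
- $u_0$ and $u_t(0)$ satisfy (2).

For fixed $\epsilon$, such data generate a unique strong solution with $\rho>0$ on a maximal interval $[0,T^\epsilon)$. On compact subintervals,

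$$
\begin{gathered}
q\in CH^2\cap L^\infty H^3,\qquad u\in CH^3\cap L^2H^4,\qquad q_t,u_t\in CH^1\cap L^2H^2,\\
q_{tt}\in L^\infty L^2,\qquad u_{tt}\in L^\infty L^2\cap L^2H^1.
\end{gathered}\tag{4}
$$

This is the standard local theory, in the form recorded in [OW, Theorem 1.1]; compare [H2, OY]. It gives no uniformity in $\epsilon$. The main results of [OW] take these solutions as given, and so do we.

**Theorem** ([OW, Theorems 1.3–1.5]). *For each $D_0>0$ there are $\epsilon_0,T,C>0$, depending only on $D_0,\Omega,\gamma,\mu,\lambda,b$, such that the following holds for $0<\epsilon\le\epsilon_0$ and admissible data with $\mathcal E(0)\le D_0$.*

**(A) Uniform bounds.** *We have $T^\epsilon>T$ and*
$$
\sup_{[0,T]}\mathcal E+\int_0^T\mathcal D\,dt\le C.
$$

**(B) Limit.** *Suppose that a family of such data satisfies $u_0^\epsilon\to w_0$ in $L^2$. Then (3), with boundary conditions (2) and initial value $v_0=b^{-1}H_b[bw_0]$, has a unique strong solution $v\in L^\infty H^2\cap L^2H^3$ on $[0,T]$. As $\epsilon\to0$,*
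$$
H_b[\rho^\epsilon u^\epsilon]\to bv\quad\text{in }CH^{2-\delta}\cap L^2H^{3-\delta},\qquad 0<\delta<1.
$$
*Moreover, $u^\epsilon\to v$ and $H_b^\perp[\rho^\epsilon u^\epsilon]\to0$, weak-star in $L^\infty H^2$ and weakly in $L^2H^3$.*

**(C) Rate.** *Under the hypothesis of (B),*
$$
\|H_b[\rho^\epsilon u^\epsilon]-bv\|_{L^\infty L^2\cap L^2H^1}
\le C\big(\|H_b[\rho_0^\epsilon u_0^\epsilon]-bv_0\|_0+\epsilon\big).
$$

### Previous results

For weak solutions, the anelastic limit is due to Masmoudi [M] and to Feireisl, Málek, Novotný and Straškraba [FMNS]. For ill-prepared strong solutions near a constant density, uniform estimates were proved by Masmoudi, Rousset and Sun [MRS] under Navier conditions, and by Ou and Yang [OY] under (2).

The theorem above is due to Ou and Wang [OW], and theirs is the only earlier proof I know. Their uniform estimate takes ten lemmas and three corollaries. It cancels the singular terms in seven energy identities, four of them at the level of spatial derivatives. They obtain the limit by compactness and a cancellation between the acoustic self-interaction and the quadratic part of the pressure. The rate needs a further argument.

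### What is new

The contribution here is the proof, which makes three simplifications.

1. **No acoustic cancellation is needed for spatial derivatives.** We write the momentum equation as an exact weighted Helmholtz decomposition, (12). The enthalpy and the weighted divergence then solve scalar relaxation equations. Their damping absorbs the commutators with $b$, which are the central difficulty in [OW].
2. **The bootstrap involves only the norm $[\,\cdot\,]_2$.** All sources are of first order in $(\epsilon\partial_t,\nabla)$, so one product rule bounds them pointwise in time. The higher norms are recovered afterwards by a linear absorption.
3. **Parts (B) and (C) come from one estimate.** Projecting the velocity equation removes the entire pressure and the acoustic self-interaction. The projected velocities form a Cauchy family, with the required rate.

The ingredients have precedents. Estimating time derivatives and vorticity first is the classical inviscid strategy [S, A]. The effective viscous flux and the damping of the density go back to [MN, H1, L]; see [CL] for slip boundaries and [MRS] for low Mach number. The enthalpy is a classical unknown; compare [BM] for inviscid anelastic limits. The time primitive in Section 4 is Cheng's averaging device [C], which [OW] also use. No estimate from [OW] is used below.

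## 2. Reformulation

### 2.1 Standard tools

We use the Sobolev product inequalities

$$
\begin{gathered}
\|yz\|_0\le C\|y\|_1\|z\|_1,\qquad \|yz\|_k\le C\|y\|_2\|z\|_k\quad(0\le k\le2),\\
\|yz\|_3\le C(\|y\|_2\|z\|_3+\|y\|_3\|z\|_2).
\end{gathered}\tag{5}
$$

By Leibniz's rule they imply

$$
[yz]_k\le C[y]_2[z]_k\qquad(0\le k\le2). \tag{6}
$$

Let $V=\{w\in H^1:w\cdot n=0\}$, and set

$$
Dw=\gamma b^{\gamma-2}\operatorname{div}(bw),\qquad
Sw=\frac{\mu}{b}\operatorname{curl}\operatorname{curl}w,\qquad
\langle y,z\rangle=\int_\Omega\frac{yz}{\gamma b^{\gamma-2}}.
$$

Integration by parts gives

$$
\begin{aligned}
(\nabla y,\varphi)&=-\langle y,D\varphi\rangle &&\text{if }\varphi\in V,\\
(Sw,\varphi)&=\mu\int_\Omega\operatorname{curl}w\cdot\operatorname{curl}\varphi &&\text{if }w\in H^2\text{ satisfies (2) and }\varphi\in H^1.
\end{aligned}\tag{7}
$$

In particular, if $w$ satisfies (2), then $Sw$ is orthogonal to gradients, so $PSw=Sw$.

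We need two classical elliptic facts. The first is Neumann regularity:

$$
\|\nabla\psi\|_{k+1}\le C\big(\|\operatorname{div}(b\nabla\psi)\|_k+\|\partial_n\psi\|_{H^{k+1/2}(\partial\Omega)}\big),\qquad k\ge0.
$$

It shows that $P$ and $Q$ are bounded on every $H^k$. The second is the div–curl inequality [ABDG]: if $w\cdot n=0$ or $w\times n=0$ on $\partial\Omega$, then

$$
\|w\|_{k+1}\le C(\|\operatorname{div}w\|_k+\|\operatorname{curl}w\|_k+\|w\|_0),\qquad k\ge0. \tag{8}
$$

Lower-order terms can be absorbed by interpolation, so (8) also holds with $D$ in place of $\operatorname{div}$. For $w$ satisfying (2), applying (8) to $w$ and to $\operatorname{curl}w$ gives

$$
\|w\|_{k+2}\le C(\|Dw\|_{k+1}+\|Sw\|_k+\|w\|_0). \tag{9}
$$

### 2.2 The equations

Let $W(\rho)=\frac{\gamma}{\gamma-1}\rho^{\gamma-1}$ be the enthalpy. Define

$$
h=\frac{W(\rho)-W(b)}{\epsilon},\qquad
r=\frac{\rho-b}{\epsilon b},\qquad
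m=\frac{\rho u}{b}=(1+\epsilon r)u,
$$

and write $\theta=Du$ and $\omega=\operatorname{curl}u$. Since $\nabla W(b)=-e_3$, system (1) becomes

$$
h'+\theta=\epsilon f,\qquad f=-u\cdot\nabla h-(\gamma-1)h\operatorname{div}u, \tag{10}
$$

$$
u_t+u\cdot\nabla u+\epsilon^{-1}\nabla h=\rho^{-1}\mathcal Lu. \tag{11}
$$

Put $\nu=\kappa/(\gamma b^\gamma)$. Then $\nu\theta=\kappa b^{-1}\operatorname{div}u-\kappa u\cdot\nabla b^{-1}$, so

$$
b^{-1}\mathcal Lu=\nabla(\nu\theta)-Su+\ell u,\qquad
\ell u=\kappa\nabla(u\cdot\nabla b^{-1})-\kappa(\operatorname{div}u)\nabla b^{-1}.
$$

The operator $\ell$ is of first order. Multiplying (11) by $\epsilon\rho/b$ gives

$$
\boxed{\ \nabla F+\epsilon Su=\epsilon g-u'\ } \tag{12}
$$

where

$$
F=h-\epsilon\nu\theta,\qquad g=\ell u-m\cdot\nabla u-r(u'+\nabla h).
$$

The two terms on the left of (12) are the $Q$ and $P$ components of the right side. Hence, for $j=0,1$ and $0\le k\le 2-j$,

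$$
\|\nabla F^{(j)}\|_k+\epsilon\|Su^{(j)}\|_k\le C\big(\|u^{(j+1)}\|_k+\epsilon\|g^{(j)}\|_k\big). \tag{13}
$$

Finally, use (10) to eliminate $\theta$ from $F$, and to eliminate $h'$ from $F'$. This gives two relaxation equations:

$$
h+\epsilon^2\nu(h_t+u\cdot\nabla h)=F-\epsilon^2(\gamma-1)\nu h\operatorname{div}u, \tag{14}
$$

$$
\theta+\epsilon^2\nu\theta_t=\epsilon f-F'. \tag{15}
$$

**Comparison of $q$, $r$ and $h$.** We have $q=\gamma b^{\gamma-1}r$ and $1+\epsilon h/W(b)=(1+\epsilon r)^{\gamma-1}$. Thus each of $r$ and $h/W(b)$ is a binomial series $\sum_{p\ge1}c_p\epsilon^{p-1}z^p$ in the other. Consider the three seminorms

$$
[z]_2,\qquad \|z\|_3,\qquad \|z'\|_2.
$$

By (5) and (6), each seminorm of $z^p$ is at most $(C[z]_2)^{p-1}$ times the same seminorm of $z$. Therefore, whenever $\epsilon[h]_2$ or $\epsilon[q]_2$ is below a fixed small constant, $q$, $r$ and $h$ are comparable in each of these seminorms, and $b/2\le\rho\le2b$.

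### 2.3 The relaxation lemma

**Lemma.** *There are $c,C>0$, depending only on $\Omega$ and $\nu$, with the following property. Let $w\in C([0,\tau];H^3)$ satisfy $w\cdot n=0$ and $\epsilon^2\|w\|_3\le c$. Let $k\in\{1,2,3\}$, and suppose that $y\in L^\infty H^k\cap CL^2$ solves*

$$
y+\epsilon^2\nu(y_t+w\cdot\nabla y)=G\in L^2H^k.
$$

*Then*

$$
\|y\|_{L^\infty H^k}\le C\big(\|y(0)\|_k+\|G\|_{L^\infty H^k}\big), \tag{16}
$$

$$
\epsilon\|y\|_{L^\infty H^k}+\|y\|_{L^2H^k}\le C\big(\epsilon\|y(0)\|_k+\|G\|_{L^2H^k}\big). \tag{17}
$$

*Proof.* By (5), for $|\alpha|\le k$,

$$
\|\partial^\alpha(w\cdot\nabla y)-w\cdot\nabla\partial^\alpha y\|_0\le C\|w\|_3\|y\|_k.
$$

Divide the equation by $\nu$, apply $\partial^\alpha$, multiply by $\partial^\alpha y$, and integrate. This is legitimate at the stated regularity: $w$ is Lipschitz and tangent to $\partial\Omega$, and the equation shows that $\partial^\alpha y$, composed with the flow of $w$, lies in $H^1(0,\tau;L^2)$.

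With $Z_j=\sum_{|\alpha|=j}\|\partial^\alpha y\|_0^2$ and $c_1=\min\nu^{-1}$, Young's inequality gives

$$
\epsilon^2\frac{dZ_j}{dt}+c_1Z_j\le C\sum_{i<j}Z_i+C\|G\|_k^2+C\epsilon^2\|w\|_3\|y\|_k^2.
$$

Multiply by $\beta^j$ and sum over $0\le j\le k$. Choose first $\beta>0$ and then $c$ small. The first and last terms on the right are absorbed, and $Z=\sum_j\beta^jZ_j$ satisfies

$$
\epsilon^2\frac{dZ}{dt}+\frac{c_1}{2}Z\le C\|G\|_k^2.
$$

An integrating factor gives (16), and direct integration gives (17). ∎

## 3. Proof of (A)

Write $U=(h,u)$. For small $\epsilon$, the comparison in Section 2.2 gives

$$
[U(0)]_2+\epsilon^2\|h(0)\|_3\le C.
$$

Let $R\ge1$, and assume that

$$
[U]_2\le R\quad\text{on }[0,\tau],\qquad \tau\le T,\quad \tau<T^\epsilon. \tag{18}
$$

Constants $K$ may depend on $R$, whereas constants $c,C$ do not. None depends on $\epsilon$, $\tau$ or $T$. We take $T,\epsilon_0\le1$ so small, in terms of $R$, that the comparison of Section 2.2 applies and that $KT\le1$ and $K\epsilon_0\le1$ for the finitely many $K$ below. Steps 1–4 improve (18) to a bound independent of $R$.

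### Step 1. Immediate bounds

The product rule (6) gives

$$
[r]_2+[m]_2+[f]_1+[g]_1\le K. \tag{19}
$$

By (13) and the definition of $F$,

$$
\|F\|_2+\|F'\|_1+\epsilon\|Su\|_1+\epsilon\|Su'\|_0
\le C\big(\|h\|_0+\|h'\|_0+[u']_1\big)+K\epsilon. \tag{20}
$$

Since $\epsilon\nu\theta=h-F$, inequality (9) now gives

$$
\epsilon\|u\|_3+\epsilon\|u'\|_2\le K. \tag{21}
$$

In particular $\epsilon^2\|u\|_3\le K\epsilon$, so for small $\epsilon_0$ the lemma applies with $w=u$.

### Step 2. Time derivatives in $L^2$

Define

$$
a(w,\varphi)=\langle\nu Dw,D\varphi\rangle+\mu\int_\Omega\operatorname{curl}w\cdot\operatorname{curl}\varphi.
$$

By (8), $a(w,w)+\|w\|_0^2\ge c\|w\|_1^2$ on $V$. By (7), equation (12) gives

$$
(u_t,\varphi)+a(u,\varphi)-\epsilon^{-1}\langle h,D\varphi\rangle=(g,\varphi),\qquad\varphi\in V. \tag{22}
$$

For $j=0,1$, apply $(\epsilon\partial_t)^j$, take $\varphi=u^{(j)}$, and use (10) and (19):

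$$
\frac12\frac d{dt}\Big((u^{(j)},u^{(j)})+\langle h^{(j)},h^{(j)}\rangle\Big)
\le(g^{(j)},u^{(j)})+\langle f^{(j)},h^{(j)}\rangle\le K. \tag{23}
$$

For $j=2$, write

$$
g''=-\epsilon r\,\partial_tu''-r\nabla h''+\ell u''-m\cdot\nabla u''-J,
$$

$$
J=2m'\cdot\nabla u'+m''\cdot\nabla u+2r'(u''+\nabla h')+r''(u'+\nabla h).
$$

In the twice differentiated equation (22), move the first term of $g''$ to the left. This changes the weight of $\partial_tu''$ from $b$ to $\rho$. Take $\varphi=u''$, and use $h''=\epsilon f'-\theta'$ and $\rho_t=br'$. We obtain

$$
\begin{aligned}
&\frac12\frac d{dt}\Big(\int_\Omega\rho|u''|^2+\langle\theta',\theta'\rangle\Big)+a(u'',u'')\\
&\quad=\langle f',Du''\rangle+\langle h'',D(ru'')\rangle
+(\ell u''-m\cdot\nabla u'',u'')+(\tfrac12r'u''-J,u'').
\end{aligned}\tag{24}
$$

Every term on the right is at most $K\|u''\|_1$. For the first three, this follows directly from (5), (18) and (19). For the last, each summand of $\frac12r'u''-J$ has one factor bounded by $K$ in $L^2$ and the other bounded by $K$ in $H^1$, so the first inequality in (5) applies.

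Absorb $K\|u''\|_1$ by Young's inequality, and integrate (23) and (24). Since $KT\le1$,

$$
\sup_{[0,\tau]}\big(\|U\|_0+\|U'\|_0+\|u''\|_0+\|\theta'\|_0\big)+\|u''\|_{L^2H^1}\le C. \tag{25}
$$

*Justification of (24).* The Lions–Magenes lemma [T, Chapter III, Lemma 1.2] says that if $z\in L^2V$ and $z_t\in L^2V^*$, then $z\in CL^2$ and $\frac d{dt}\|z\|_0^2=2\langle z_t,z\rangle_{V^*,V}$. By (4) and the continuity equation, $\rho\in L^\infty H^3$ and $\rho_t\in L^\infty H^2$. The twice differentiated equation (22) then shows that $z=\sqrt\rho\,u''$ satisfies these hypotheses.

This argument does not use (18). It also shows that $u''\in CL^2$. As $h''=\epsilon f'-\theta'\in CL^2$, the function $[U]_2$ is continuous on $[0,T^\epsilon)$.

### Step 3. Vorticity

Take the inner product of (12) with $\epsilon^{-1}Su_t$. Since $u_t$ satisfies (2), the gradient drops out, and (7) gives

$$
\frac12\frac d{dt}(Su,Su)+\mu\|\omega_t\|_0^2
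=\mu\int_\Omega\operatorname{curl}g\cdot\omega_t\le K\|\omega_t\|_0.
$$

Hence

$$
\|Su\|_{L^\infty L^2}+\|\omega_t\|_{L^2L^2}\le C. \tag{26}
$$

Next,

$$
\frac d{dt}\|\omega'\|_0^2=2\int_\Omega\omega_t\cdot\omega'',
$$

so (25) and (26) give $\|\omega'\|_0\le C$. By (8) and (25),

$$
\|u'\|_1\le C(\|\theta'\|_0+\|\omega'\|_0+\|u'\|_0)\le C. \tag{27}
$$

### Step 4. Closing the bootstrap

Inserting (25) and (27) into (20) gives $\|F\|_2+\|F'\|_1\le C$. Also, by (19) and (21),

$$
\epsilon^2\|h\operatorname{div}u\|_2+\epsilon\|f\|_1\le K\epsilon\le1.
$$

Apply (16) to (14) with $k=2$, and to (15) with $k=1$ and $w=0$. This gives

$$
\|h\|_2+\|\theta\|_1\le C.
$$

Now (9) and (26) bound $\|u\|_2$. Equations (10) and (25) give $[h']_1\le[\theta]_1+K\epsilon\le C$.

We have proved $[U]_2\le C_*$ on $[0,\tau]$, with $C_*$ independent of $R$. Enlarge $C_*$ so that it exceeds the bound on $[U(0)]_2$, choose $R=C_*+1$, and then fix $T$ and $\epsilon_0$. By continuity, all the preceding estimates hold for every $\tau\le T$ with $\tau<T^\epsilon$. Since $R$ is now fixed, we write $C$ for $K$.

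### Step 5. The remaining norms

Set

$$
Y=\epsilon\|h\|_3+\|u\|_3+\|U'\|_2+\|u''\|_1+\epsilon^2\|u\|_4,\qquad
\mathcal Y=\|Y\|_{L^2(0,\tau)}.
$$

By (4), $\mathcal Y$ is finite. We have

$$
g'=\ell u'-m'\cdot\nabla u-m\cdot\nabla u'-r'(u'+\nabla h)-r(u''+\nabla h').
$$

Thus (5), (19), (21) and $\|r'\|_2\le C\|h'\|_2$ give

$$
\epsilon\|g\|_2+\|g'\|_1+\epsilon^2\|h\operatorname{div}u\|_3\le CY,\qquad
\epsilon\|f\|_2\le C(1+\epsilon\|h\|_3). \tag{28}
$$

Call a function of time *controlled* if its $L^2(0,\tau)$ norm is at most $C(1+\epsilon\mathcal Y)$. We show that $Y$ is controlled.

1. By (25), $\|u''\|_1$ is controlled. By (13), (28) and the bounds on $F,F'$ in Step 4, so are $\epsilon\|F\|_3$, $\epsilon^2\|Su\|_2$ and $\|F'\|_2$.

2. Multiply (14) by $\epsilon$. The $H^3$ norm of the resulting right side is controlled, by item 1 and (28). Apply (17) with $y=\epsilon h$ and $k=3$:
$$
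\epsilon^2\|h\|_{L^\infty H^3}+\epsilon\|h\|_{L^2H^3}\le C(1+\epsilon\mathcal Y). \tag{29}
$$
Hence $\epsilon\|f\|_2$ is controlled, by (28). So is $\epsilon^2\|\theta\|_3$, because $\epsilon\nu\theta=h-F$.

3. Apply (17) to (15) with $k=2$. The initial term $\epsilon\|\theta(0)\|_2$ is bounded by (21). Thus $\|\theta\|_2$ is controlled, and by (10) so is $\|h'\|_2$.

4. We have $PSu=Su$, and (12) gives $\operatorname{curl}Su=\operatorname{curl}g-\omega_t$. By (8), (19) and (26), $\|Su\|_1$ is controlled. Items 1–3 and (9) now show that $\|u\|_3$ and $\epsilon^2\|u\|_4$ are controlled.

5. It remains to treat $\|u'\|_2$. Extend $u$ to $\tilde u$ on $\mathbb R^3$ by a fixed linear extension operator bounded on $H^k$ for $0\le k\le4$. By Plancherel's theorem, the $H^2(\mathbb R^3)$ inner product extends to a bounded pairing of $H^3$ with $H^1$. Integrating by parts in time, first with a Fourier cutoff, gives
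$$
\int_0^\tau\|\tilde u'\|_{H^2}^2\,dt
=\epsilon(\tilde u,\tilde u')_{H^2}\Big|_0^\tau-\int_0^\tau(\tilde u,\tilde u'')_{H^2}\,dt
\le C+C\int_0^\tau\|u\|_3\|u''\|_1\,dt.
$$
The endpoint terms were bounded using (21) and (27). Thus $\|u'\|_2$ is controlled.

We conclude that $\mathcal Y\le C(1+\epsilon\mathcal Y)$. After decreasing $\epsilon_0$, this gives $\mathcal Y\le C$. Together with Step 4, (21), (29) and the comparison of $q$ with $h$, it yields

$$
\sup_{[0,\tau]}\mathcal E+\int_0^\tau\mathcal D\,dt\le C.
$$

Finally, suppose that $T^\epsilon\le T$. For this fixed $\epsilon$, the last bound and (21) show that, as $t\uparrow T^\epsilon$, the pair $q,u$ converges weakly in $H^3$ and $u_t$ converges weakly in $H^2$. The limits retain the boundary conditions and the bound $\rho\ge b/2$, so they give admissible data. Restarting from these data extends the solution in the class (4), which contradicts maximality. This proves (A). ∎

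## 4. Proof of (B) and (C)

### The projected equation

Let $v^\epsilon=Pu$. Its curl is $\omega$, so it satisfies (2). By (A), it is bounded in $L^\infty H^2\cap L^2H^3$. Since $u\cdot\nabla u=\omega\times u+\nabla|u|^2/2$, applying $P$ to (11) gives

$$
v^\epsilon_t+P(\omega\times u-\rho^{-1}\mathcal Lu)=0. \tag{30}
$$

The acoustic part $Qu$ enters this equation only linearly. To remove it, set

$$
\xi(t)=\int_0^tQm\,ds,\qquad \eta=Q(u-m),\qquad\text{so that}\qquad u=v^\epsilon+\xi_t+\eta.
$$

The field $\xi$ is a gradient tangent to the boundary. The continuity equation gives $\operatorname{div}(b\xi)=\rho(0)-\rho(t)$. Neumann regularity and (A) therefore give, uniformly on $[0,T]$,

$$
\|\xi\|_3+\|u-m\|_2+\|\eta\|_2+\|\rho^{-1}-b^{-1}\|_{L^\infty}\le C\epsilon. \tag{31}
$$

Define $\mathcal N(w)=P(\operatorname{curl}w\times w-b^{-1}\mathcal Lw)$. Substituting the decomposition of $u$ into (30) gives

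$$
\partial_t(v^\epsilon+\zeta^\epsilon)+\mathcal N(v^\epsilon)=\sigma^\epsilon, \tag{32}
$$

where

$$
\begin{aligned}
\zeta^\epsilon&=P(\omega\times\xi-b^{-1}\mathcal L\xi),\\
\sigma^\epsilon&=P\big(\omega_t\times\xi-\omega\times\eta+b^{-1}\mathcal L\eta+(\rho^{-1}-b^{-1})\mathcal Lu\big).
\end{aligned}
$$

By (5), (26) and (31),

$$
\|\zeta^\epsilon\|_{L^\infty H^1}+\|\sigma^\epsilon\|_{L^2L^2}\le C\epsilon. \tag{33}
$$

### The stability estimate

Let $(v_i,\zeta_i,\sigma_i)$, $i=1,2$, solve (32), with $v_i$ and $\zeta_i$ in the range of $P$ and with $v_i$ satisfying (2). Denote the differences by $d,\zeta,\sigma$, and put $z=d+\zeta$. Since $Pz=z$, testing the difference of the equations with $z$ gives

$$
\begin{aligned}
&\frac12\frac d{dt}(z,z)+\int_\Omega\big(\kappa\operatorname{div}d\,\operatorname{div}z+\mu\operatorname{curl}d\cdot\operatorname{curl}z\big)\\
&\qquad=(\sigma-\operatorname{curl}d\times v_1-\operatorname{curl}v_2\times d,\ z).
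\end{aligned}
$$

The two cross products have $L^2$ norm at most $C(\|v_1\|_2+\|v_2\|_2)\|d\|_1$. Substitute $d=z-\zeta$, and use (8) and Young's inequality:

$$
\frac d{dt}(z,z)+c\|z\|_1^2
\le C(1+\|v_1\|_2^2+\|v_2\|_2^2)\|z\|_0^2+C\|\zeta\|_1^2+C\|\sigma\|_0^2. \tag{34}
$$

Let $X=CL^2\cap L^2H^1$. For any two parameters $\epsilon,\tilde\epsilon\le\epsilon_0$, Gronwall's inequality and (33) give

$$
\|v^\epsilon-v^{\tilde\epsilon}\|_X
\le C\big(\|Pu_0^\epsilon-Pu_0^{\tilde\epsilon}\|_0+\epsilon+\tilde\epsilon\big). \tag{35}
$$

### Conclusion

**Rate.** By (35), the family $v^\epsilon$ is Cauchy in $X$. Its limit $v$ belongs to $L^\infty H^2\cap L^2H^3$ and satisfies $Pv=v$ and $v(0)=Pw_0=v_0$. Letting $\tilde\epsilon\to0$ gives

$$
\|v^\epsilon-v\|_X\le C(\|v^\epsilon(0)-v_0\|_0+\epsilon).
$$

By (31), $H_b[\rho u]=bPm$ differs from $bv^\epsilon$ by $O(\epsilon)$ in $CH^2$. This proves the estimate in (C).

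**Convergence.** By (A) and (5), both $u$ and $m$ are bounded in $L^\infty H^2\cap L^2H^3$. Interpolation with the convergence in $X$ shows that $Pu$ and $Pm$ tend to $v$ in $CH^{2-\delta}\cap L^2H^{3-\delta}$.

By (31), $Qm=\xi_t$ and $Qu=\xi_t+\eta$ tend to zero in distributions. Being bounded, they tend to zero weak-star in $L^\infty H^2$ and weakly in $L^2H^3$. Since $H_b^\perp[\rho u]=bQm$, all the convergences in (B) follow.

**The limit equation.** The convergence $v^\epsilon\to v$ in $L^2H^2$ preserves (2). With the $L^\infty H^2$ bound, it also gives $\mathcal N(v^\epsilon)\to\mathcal N(v)$ in $L^2L^2$. Equations (32) and (33) then give $v_t+\mathcal N(v)=0$. This is (3), with

$$
\nabla\Pi=Q(b^{-1}\mathcal Lv-v\cdot\nabla v).
$$

**Uniqueness.** Inequality (34) with $\zeta=\sigma=0$ gives uniqueness among all solutions of (2)–(3) with $v\in L^2H^2$ and $v_t\in L^2L^2$. The pressure is then determined up to a function of time. This completes the proof of (B) and (C). ∎
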